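\documentclass[11pt]{article}
\usepackage[small,compact]{titlesec}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\def\Exp{{\mathrm E}}
\def\opt{{\tt OPT}}
\def\alg{{\tt ALG}}
\def\one{{\mathbf 1}}

\begin{document}

\title{Tight Welfare Factors in One-sided Matching Markets without Money}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the allocation of $n$ items to $n$ unit-demand agents who rank the items and make no payments. Bhalgat, Chakrabarty and Khanna asked what fraction of the optimal social welfare is guaranteed by random serial dictatorship (RSD) and by the probabilistic serial mechanism (PS) when utilities fall linearly with rank. They placed the answer between $0.526$ and $2/3$ for RSD, and between $0.66$ and $2/3$ for PS.

We show that for both mechanisms the answer is exactly $\beta=0.66012\ldots$, the root in $[0,1]$ of $\beta+(1-\beta)^3/6=2/3$. More generally, we find the asymptotic welfare factor of both mechanisms for every non-increasing utility curve that is continuous at the top rank. We then ask whether RSD has the best linear welfare factor among truthful mechanisms. It does not: a universally truthful mechanism beats $\beta$ by a very small absolute constant. However, no strongly truthful mechanism reaches $0.68$.
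\end{abstract}

\section{Introduction}

A one-sided matching market has a set $A$ of $n$ agents and a set $I$ of $n$ items. Each agent needs one item and privately ranks all of them, and money cannot be used. Two mechanisms dominate the literature. In {\em random serial dictatorship} (RSD), the agents line up in a uniformly random order and each takes his favorite among the items that are left. In the {\em probabilistic serial} mechanism (PS) of Bogomolnaia and Moulin~\cite{BM01}, they consume probability shares of their favorite items simultaneously.

How much welfare do these mechanisms lose? Bhalgat, Chakrabarty and Khanna~\cite{BCK} proposed two measures, one ordinal and one based on linear utilities. They determined the first asymptotically, and posed the tight analysis of the second as an open problem. Our main result, Theorem~\ref{thm:lin}, solves this problem.

We begin with the ordinal measure, where the basic argument is easiest to see. Fix any benchmark matching $M^*$, and call an agent $a$ {\em happy} if he receives $M^*(a)$ or an item he prefers. The {\em ordinal welfare factor} is the expected fraction of happy agents, in the worst case over instances and benchmarks. It is shown in~\cite{BCK} that RSD guarantees $1/2-o(1)$, that PS guarantees $1/2$, and that no mechanism guarantees more than $1/2+1/(2n)$. The error term for RSD can be removed.

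\begin{theorem}\label{thm:ord}
For every instance and every benchmark, RSD makes at least $n/2$ agents happy in expectation. Its ordinal welfare factor is therefore exactly $1/2$.
\end{theorem}

\paragraph{Linear Utilities.}
Suppose that each agent values his $k$th choice at $1-(k-1)/n$. Let $\alg$ be the expected total utility under a mechanism, and let $\opt$ be the largest total utility of a matching. The {\em linear welfare factor} is the infimum of $\alg/\opt$ over all instances. On {\em efficient} instances, where all agents can simultaneously get one of their top $o(n)$ choices, both mechanisms have asymptotic factor $2/3$~\cite{BCK}. For general instances, the lower bounds in~\cite{BCK} are $0.526$ for RSD and about $0.66$ for PS. We close both gaps.

\begin{theorem}\label{thm:lin}
Let $\beta=0.66012\ldots$ be the root in $[0,1]$ of
\begin{equation}\label{eq:beta}
\beta+\frac{(1-\beta)^3}{6}=\frac23 .
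\end{equation}
The linear welfare factors of RSD and PS both equal $\beta$. Both mechanisms satisfy $\alg\ge\beta\cdot\opt+1/(3n)$ on every instance, and there are instances on which both satisfy $\alg\le(\beta+o(1))\opt$.
\end{theorem}

In particular, efficient instances are not the worst ones. In our tight instances, about a third of the agents are matched by the optimum to items a constant fraction of the way down their lists.

\paragraph{General Utility Curves.}
The analysis remains tight without linearity. A {\em utility curve} is a non-increasing function $u:[0,1]\to[0,1]$ that has $u(0)=1$ and is continuous at $0$. Each agent values his $k$th choice at $u((k-1)/n)$.

\begin{theorem}\label{thm:gen}
For a utility curve $u$, let $\lambda$ be the unique solution in $(0,1]$ of
\begin{equation}\label{eq:lambda}
\frac{\lambda^2}{2}=\int_0^1u(x)\max\{x,1-\lambda\}\,dx .
\end{equation}
Both RSD and PS satisfy $\alg\ge\lambda\cdot\opt-3/2$ on every instance. For both, the minimum of $\alg/\opt$ over instances with $n$ agents tends to $\lambda$ as $n\to\infty$.
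\end{theorem}

The solution exists and is unique because the left side increases from $0$ to $1/2$, while the right side is continuous, non-increasing, positive, and at most $1/2$ at $\lambda=1$. For $u(x)=1-x$ the right side is $\frac16+\frac{(1-\lambda)^2}2-\frac{(1-\lambda)^3}6$, which gives $\lambda=\beta$. As another example, suppose that an agent values the top $\alpha$ fraction of his list at $1$ and the rest at $0$. Then $\lambda=\sqrt{\alpha^2+2\alpha}-\alpha$ for $\alpha\le\sqrt2-1$, and $\lambda=(1+\alpha^2)/2$ otherwise.

\paragraph{Extensions.}
Theorem~\ref{thm:lin} raises the question of whether any truthful mechanism does better than RSD. As we explain in Section~\ref{sec:ext}, lotteries over truthful, Pareto optimal, non-bossy mechanisms do not. Nevertheless, RSD can be beaten by briefly rationing some popular items.

\begin{theorem}\label{thm:better}
There are an absolute constant $\varepsilon>0$ and a universally truthful mechanism whose linear welfare factor is at least $\beta+\varepsilon$.
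\end{theorem}

Our $\varepsilon$ is minute, so this is a qualitative statement. A large improvement is impossible: the factor of RSD is within $0.02$ of the best.

\begin{theorem}\label{thm:limit}
Every strongly truthful mechanism has linear welfare factor less than $0.68$.
\end{theorem}

\subsection{Preliminaries}\label{sec:prelim}

\noindent{\em Utilities and Truthfulness.}
Preference lists are strict and complete, and a mechanism maps the reported lists to a distribution over perfect matchings. We write $u_1\ge\dots\ge u_n\ge0$ for the utilities of the $n$ ranks, and $z_+$ for $\max\{z,0\}$. A {\em prefix} of a list is the set of its first $k$ items, for some $k$.

A mechanism is {\em strongly truthful}~\cite{BM01} if, whatever the others report, an agent's true list maximizes his probability of receiving an item from each prefix of that list. It is {\em universally truthful} if the truth is a best report for every outcome of the mechanism's coins. Universal truthfulness implies strong truthfulness, and RSD has both properties. PS is truthful only in a weaker sense~\cite{BM01}.

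\smallskip
\noindent{\em The Probabilistic Serial Mechanism.}
Each item is treated as a divisible good of size one. From time $0$ to time $1$, every agent eats his favorite unfinished item at unit speed. The amount of item $i$ that agent $a$ eats is the probability that $a$ receives $i$. By time $t$ the total amount eaten is $nt$, so at most $k-1$ items are finished at any time before $k/n$.

\subsection{Related Work}

The closest work is~\cite{BCK}, and we borrow from it in three places. First, the constant $\beta$ is the exact value of the optimization in its Appendix~C (reported there as $0.6602$), so the asymptotic lower bound for PS with linear utilities is due to that paper. Second, our tight instances modify its block construction for PS so as to realize the minimizer of that optimization. Third, Lemma~\ref{lem:mono} below is the observation behind its Claim~1. Monotonicity statements of this kind are standard in the analysis of the Ranking algorithm for online matching~\cite{KVV,BM08}, and so is the device of defining a threshold by deleting one vertex~\cite{DJK}. What is new in Theorem~\ref{thm:lin} is the lower bound for RSD, the upper bound for both mechanisms, and the validity for every $n$.

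Later work has mostly allowed agents to have different utility functions. For normalized utilities, Filos-Ratsikas, Frederiksen and Zhang~\cite{FFZ} show that RSD has ratio $\Theta(n^{-1/2})$, which is the best possible order for truthful mechanisms. For utilities in $[0,1]$, Adamczyk, Sankowski and Zhang~\cite{ASZ} prove that RSD obtains at least $\opt^2/(en)$. Chakrabarty and Swamy~\cite{CS} study rank approximation under a weaker notion of truthfulness. None of these results improves the bounds of~\cite{BCK} on the linear welfare factors of RSD and PS, and we know of no other improvement. Che and Kojima~\cite{CK} show that RSD and PS converge to each other when a fixed set of items is replicated many times. This does not cover arbitrary instances.

RSD is known to be dominated by other truthful mechanisms when agents have outside options~\cite{Erdil}, and in many markets with unequal numbers of agents and items~\cite{BH,CP}. Theorem~\ref{thm:better} is of a different kind. It improves the worst-case ratio in balanced markets, and makes no claim of dominance.

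\section{Ordinal Welfare Factor of RSD}\label{sec:ord}

This section proves Theorem~\ref{thm:ord} and sets up the tools for the later results. For a sequence $\sigma$ of distinct agents, let $S(\sigma)$ be the set of items taken when only these agents pick, in this order.

\begin{lemma}\label{lem:mono}
If $\sigma'$ is a subsequence of $\sigma$, then $S(\sigma')\subseteq S(\sigma)$.
\end{lemma}
\begin{proof}
Run the two sequences side by side, and suppose that the sets taken so far satisfy $S'\subseteq S$. An agent who occurs only in $\sigma$ preserves the inclusion. An agent who occurs in both adds to $S'$ his favorite item $i\notin S'$. Either $i\in S$ already, or $i$ is also his favorite item outside $S$ and he adds it to $S$.
\end{proof}

Fix a matching $M^*$, and let $\sigma$ be the random order of RSD. We associate three numbers in $\{1,\dots,n\}$ with each agent $a$.
\begin{itemize}
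\item $\pi_a$ is the position of $a$ in $\sigma$.
\item $\tau_a$ is the step at which $M^*(a)$ is taken.
\item $\theta_a$ is the step at which $M^*(a)$ is taken when $a$ is deleted from $\sigma$. If it is never taken, $\theta_a=n$.
\end{itemize}
The numbers $\tau_a$ always form a permutation of $1,\dots,n$. Since $\theta_a$ depends only on the relative order of the other agents, $\pi_a$ is uniform and independent of $\theta_a$. Moreover, $M^*(a)$ is available at $a$'s turn exactly when $\pi_a\le\theta_a$.

\begin{lemma}\label{lem:shift}
For every order and every agent $a$, we have $\tau_a\le\theta_a+\one[\pi_a\le\theta_a]$.
\end{lemma}
\begin{proof}
This is trivial if $\theta_a=n$, so let $\theta_a<n$. If $\pi_a>\theta_a$, the runs with and without $a$ agree for $\theta_a$ steps, and $\tau_a=\theta_a$. Otherwise, the first $\theta_a$ agents other than $a$ form a subsequence of the first $\theta_a+1$ agents of $\sigma$, and Lemma~\ref{lem:mono} gives $\tau_a\le\theta_a+1$.
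\end{proof}

Let $h_a=\Pr[\pi_a\le\theta_a]=\Exp[\theta_a]/n$. Agent $a$ is happy with probability at least $h_a$. By Lemma~\ref{lem:shift},
\[
\frac{n(n+1)}2=\sum_a\Exp[\tau_a]\le(n+1)\sum_ah_a ,
\]
so $\sum_ah_a\ge n/2$. Together with the upper bound $1/2+1/(2n)$ of \cite[Theorem~7]{BCK}, this proves Theorem~\ref{thm:ord}.

\section{Linear and General Welfare Factors of RSD and PS}\label{sec:lin}

We now prove Theorems~\ref{thm:lin} and~\ref{thm:gen}, starting with the guarantees.

\subsection{Lower Bounds}

One inequality serves for both mechanisms and all utilities.

\begin{lemma}\label{lem:window}
For all $u_1\ge\dots\ge u_n\ge0$ and every integer $0\le\ell\le n$, both RSD and PS satisfy
\[
n\cdot\alg\ \ge\ \ell\cdot\opt+\sum_{k=1}^nu_k\max\{k,n-\ell\}-\binom{\ell+1}2u_1 .
\]
\end{lemma}
\begin{proof}
Let $M^*$ be an optimal matching, and let $v_a$ be the utility of $a$ for $M^*(a)$. For $0\le s\le n$ put
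\[
f_a(s)=\sum_{k=1}^nu_k+\sum_{k=1}^s(v_a-u_k)_+ ,
\]
which is non-decreasing in $s$. We first show that for each mechanism there is a possibly random bijection $a\mapsto\tau_a$ from $A$ to $\{1,\dots,n\}$ such that
\begin{equation}\label{eq:common}
n\cdot\alg\ \ge\ \Exp\sum_af_a(\tau_a-1).
\end{equation}

For RSD we use the numbers of Section~\ref{sec:ord}. If $\pi_a=k$, then only $k-1$ items are gone at $a$'s turn, so he gets at least $u_k$. If also $k\le\theta_a$, he gets at least $\max\{u_k,v_a\}$. As $\pi_a$ is uniform and independent of $\theta_a$, his expected utility is at least $\Exp[f_a(\theta_a)]/n$. Lemma~\ref{lem:shift} gives $\theta_a\ge\tau_a-1$, and \eqref{eq:common} follows.

For PS, sort the items by finishing time, breaking ties arbitrarily, and let $\tau_a$ be the position of $M^*(a)$. During $[\frac{k-1}n,\frac kn)$ at most $k-1$ items are finished, and $M^*(a)$ is not among them if $k\le\tau_a$. So $a$ gets utility at least $f_a(\tau_a)/n$, and \eqref{eq:common} follows again.

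Now set $u_k=u_1$ for $k\le0$, and give agent $a$ the {\em window} $W_a=\{\tau_a-\ell,\dots,\tau_a-1\}$. Since $v_a\le u_1$,
\[
f_a(\tau_a-1)\ \ge\ \sum_{k=1}^nu_k+\sum_{k\in W_a}(v_a-u_k).
\]
Add these inequalities over all agents. The terms $v_a$ sum to $\ell\cdot\opt$. Because $\tau$ is a bijection, each $k\in\{1,\dots,n\}$ lies in exactly $\min\{\ell,n-k\}$ windows, and the windows have $\binom{\ell+1}2$ non-positive entries in total. Finally, $n-\min\{\ell,n-k\}=\max\{k,n-\ell\}$.
\end{proof}

\paragraph{Linear Utilities.}
Take $\ell=\lfloor\beta n\rfloor$ and $s=n-\ell$, so that $0\le s-1<(1-\beta)n$. Writing $\max\{k,s\}=k+(s-k)_+$, we get
\[
\sum_{k=1}^nu_k\max\{k,s\}=\frac{(n+1)(n+2)}6+\binom s2-\frac1n\binom s3 .
\]
Since $\opt\le n$, we have $(\ell-\beta n)\opt\ge\ell n-\beta n^2$. Also, $\ell n-\binom{\ell+1}2+\binom s2=\binom n2$ and $\binom s3\le(s-1)^3/6$. Lemma~\ref{lem:window} therefore gives
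\[
n(\alg-\beta\cdot\opt)\ \ge\ \binom n2+\frac{(n+1)(n+2)}6-\Big(\beta+\frac{(1-\beta)^3}6\Big)n^2=\frac13 ,
\]
where the equality uses \eqref{eq:beta}. This is the guarantee in Theorem~\ref{thm:lin}.

\paragraph{General Utility Curves.}
Take $\ell=\lfloor\lambda n\rfloor$. For $x\in[\frac{k-1}n,\frac kn]$ we have $u_k\ge u(x)$ and $\max\{k,n-\ell\}\ge n\max\{x,1-\lambda\}$. By \eqref{eq:lambda}, the sum in Lemma~\ref{lem:window} is thus at least $\lambda^2n^2/2$. Further, $\binom{\ell+1}2\le\lambda^2n^2/2+n/2$ and $\ell\cdot\opt\ge\lambda n\cdot\opt-n$. Hence $\alg\ge\lambda\cdot\opt-3/2$. A uniformly random matching shows that $\opt\ge n\int_0^1u$, so $\alg/\opt\ge\lambda-O(1/n)$.

\subsection{Matching Upper Bounds}\label{sec:hard}

The next lemma completes the proofs of Theorems~\ref{thm:lin} and~\ref{thm:gen}.

\begin{lemma}\label{lem:hard}
For every utility curve, every $\eta>0$ and all large $n$, there is an instance with $n$ agents on which both RSD and PS have $\alg\le(\lambda+\eta)\opt$.
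\end{lemma}

We first describe the instance. Let $n=q^2m$, where $q$ is a large constant and $m\to\infty$. Arrange the items in a $q\times q$ grid of {\em cells} $C_{i,c}$, each holding $m$ items. Here $i$ is the row and $c$ is the column. For $1\le j\le q$ put $p_j=(j-\lceil\lambda q\rceil)_+$.

There are $m$ agents of each {\em type} $(j,c)\in\{1,\dots,q\}^2$, and we say that they belong to column $c$. To form their list, go through the rows $1,\dots,q$ in order, listing $C_{i,c}$ first within row $i$ and breaking the remaining ties by a fixed order. Then move the cells $C_{i,c}$ with $p_j<i\le j$, keeping their order, to just after row $p_j$ (to the top if $p_j=0$). We call the items in these cells {\em promoted}. There are at most $qm=n/q$ of them. The list of type $(j,c)$ has three properties.
\begin{enumerate}
\item[(a)] Among the items in rows $i,\dots,q$, those of $C_{i,c}$ come first.
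\item[(b)] A promoted item has between $p_jn/q$ and $(p_j+1)n/q$ items above it.
\item[(c)] An unpromoted item in row $i$ has at least $(i-1)n/q$ items above it.
\end{enumerate}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
Giving the cell $C_{j,c}$ to the agents of type $(j,c)$ shows, by (b), that
\begin{equation}\label{eq:opt}
\frac{\opt}n\ \ge\ \frac1q\sum_{j=1}^qu\Big(\frac{p_j+1}q\Big).
\end{equation}
Let $w_{ij}=u(p_j/q)$ if $p_j<i\le j$, and $w_{ij}=u((i-1)/q)$ otherwise. By (a)--(c), once rows $1,\dots,i-1$ are gone, no remaining item is worth more than $w_{ij}$ to type $(j,c)$. We claim that for both mechanisms, as $m\to\infty$,
\begin{equation}\label{eq:alg}
\frac{\alg}n\ \le\ \frac1{q^2}\sum_{i,j=1}^qw_{ij}+o(1).
\end{equation}

In PS, it follows from (a) and induction on $i$ that the $qm$ agents of column $c$ spend the interval $[\frac{i-1}q,\frac iq)$ eating all of $C_{i,c}$. This gives \eqref{eq:alg}.

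For RSD, cut the random order into $q-1$ chunks of length $\lceil q(m+m^{2/3})\rceil$, followed by a last chunk containing everyone else. Each agent lies in each chunk with probability $1/q+o(1)$. In any of the first $q-1$ chunks, the number of agents from a given column is hypergeometric, with mean at least $m+m^{2/3}$ and variance $O(m)$. By Chebyshev's inequality, all these numbers are at least $m$ with probability $1-o(1)$. Suppose this happens. If rows $1,\dots,i-1$ are gone when chunk $i<q$ starts, then by (a) its agents from column $c$ pick from $C_{i,c}$ until that cell is empty. So row $i$ is gone when the chunk ends. By induction, an agent of type $(j,c)$ in chunk $i$ gets at most $w_{ij}$. This gives \eqref{eq:alg}.

Now let $q\to\infty$. The function $u$ is bounded, and it is continuous at $0$ and at almost every other point. By dominated convergence, the right side of \eqref{eq:opt} tends to $V=\int_0^1u((y-\lambda)_+)\,dy>0$. Likewise $q^{-2}\sum_{i,j}w_{ij}$ tends to
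\[
\int_0^1\min\{y,\lambda\}\,u((y-\lambda)_+)\,dy+\int_0^1u(x)\big(1-\min\{\lambda,1-x\}\big)\,dx ,
\]
where the first integral comes from the pairs with $p_j<i\le j$. Since $u(0)=1$, the first integral equals $\lambda V-\lambda^2/2$. The second equals $\lambda^2/2$ by \eqref{eq:lambda}. So the ratio of the two limits is $\lambda$.

If $n$ is not a multiple of $q^2$, add fewer than $q^2$ new agents and as many new items. Each new agent ranks a different new item first, and the old agents rank all new items last. The old agents are then served as before. For large $m$, the arguments of $u$ in \eqref{eq:opt} and \eqref{eq:alg} move by less than $1/q$, which changes neither limit.
\end{proof}

\section{Extensions}\label{sec:ext}

We now turn to other truthful mechanisms. Utilities are linear throughout this section.

A deterministic mechanism is {\em non-bossy} if no agent can change the matching without changing his own item. Bade~\cite{Bade} proved that every truthful, non-bossy, Pareto optimal deterministic mechanism produces the same distribution over matchings as RSD when the agents are assigned to its roles uniformly at random. So if we hand out the lists of Lemma~\ref{lem:hard} at random, any such mechanism has the same expected welfare as RSD. No lottery over such mechanisms can therefore have a factor above $\beta$. The mechanism below gives up Pareto optimality.

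\subsection{A Truthful Mechanism that Beats RSD}

In the instances of Section~\ref{sec:hard}, some agents use up the popular items although they have an almost equally good alternative. Other agents have no such alternative, and they suffer. If only a sparse random sample of the popular items is on offer, the first group switches to its alternatives, while the second loses little.

Fix $\delta=10^{-10}$ and $K=\delta^{-3/2}$, and let $n$ be large. Let $T_a$ be the set of the top $h=\lceil\delta n\rceil$ items of agent $a$. The mechanism is as follows.
\begin{enumerate}
\item A uniformly random agent, the {\em scout}, takes his first choice. The set $R$ of his top $h$ items is rationed.
\item Every other agent $b$ independently draws a uniform arrival time $t_b\in[0,1]$ and a set $Q_b$ that contains each item independently with probability $K/n$. If $t_b\le\delta$, the items of $R\setminus Q_b$ are moved to the bottom of his list, keeping their order.
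\item These agents pick in order of arrival, according to the modified lists.
\end{enumerate}
Once the coins are fixed, each agent receives his favorite item from a set that does not depend on his report. So the mechanism is universally truthful. We will show that for all large $n$,
\begin{equation}\label{eq:goal}
\alg\ \ge\ \beta\cdot\opt+10^{-4}\delta^2n .
\end{equation}
For the finitely many remaining $n$ we run RSD, whose ratio is at least $\beta+1/(3n^2)$ by Theorem~\ref{thm:lin}. Thus \eqref{eq:goal} implies Theorem~\ref{thm:better}. All $o(1)$ terms below are uniform over instances and times.

Define the {\em loss} of an item to an agent as one minus its utility. This is $1/n$ times the number of items above it in his true list. Let $M^*$ be optimal, and let $r_b$ be the loss of $M^*(b)$ to $b$. Call $b$ {\em flexible} if $r_b\le1/(10K)$, and {\em rigid} if $r_b\ge\delta$.

Let $S(t)$ be the set of items taken by the scout and by the agents arriving before time $t$. Let $S^{-b}(t)$ be the same set when the non-scout $b$ is deleted. Lemma~\ref{lem:mono}, applied to the modified lists, gives $S^{-b}(t)\subseteq S(t)$.

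We follow a uniformly random non-scout $a$. He is uniform over $A$, so $\Exp[r_a]=1-\opt/n$. Let $\tau$ be the time at which $M^*(a)$ is taken, with $\tau=0$ if the scout takes it. Given the run, $M^*(a)$ is uniform over all items but one. A uniformly random item other than the scout's is taken at a uniform time. Hence $\tau$ is within total variation distance $1/(n-1)$ of the uniform distribution on $[0,1]$.

The function $g(\tau,r)=(\tau-r)_+^2/2+\beta r$ is minimized over $r\ge0$ at $r=(\tau-\beta)_+$. Define the non-negative random variables
\[
\Delta=g(\tau,r_a)-g(\tau,(\tau-\beta)_+),\qquad
G(t)=\one[a\text{ is rigid}]\cdot\Big(t-\frac{|S(t)\cap T_a|}n\Big)_+ .
\]
The first measures how far the instance is from being tight. The second measures what rationing saves.

\begin{lemma}\label{lem:account}
$\displaystyle\frac{\alg-\beta\cdot\opt}n\ \ge\ \Exp[\Delta]+\int_0^\delta\Exp[G(t)]\,dt-3\delta^{5/2}-o(1)$.
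\end{lemma}
\begin{proof}
For $0<t\le1$, let $\Lambda(t)$ be the loss of the item that $a$ would pick from $I\setminus S^{-a}(t)$ if he arrived at time $t$. The function $\Lambda$ does not depend on $t_a$, so his expected loss is $\int_0^1\Exp[\Lambda(t)]\,dt$. We compare $\Lambda(t)$ with
\[
B(t)=t-(t-r_a)_+\cdot\one[t\le\tau].
\]
Let $\xi(t)=\big||S(t)|/n-t\big|$. Since $|S(t)|-1$ is binomial with parameters $n-1$ and $t$, we have $\Exp[\xi(t)]=o(1)$. For $t\le\tau$, the item $M^*(a)$ lies outside $S(t)$, and hence outside $S^{-a}(t)$. So for $t>\delta$, when nothing is rationed, $\Lambda(t)\le B(t)+\xi(t)$.

Now let $t\le\delta$. Scan $I\setminus S^{-a}(t)$ in the true order of $a$, and let $nZ(t)$ be the number of items met before the first member of $Q_a$ (all of them, if there is none). At most $nZ(t)$ available items lie above his pick. As $Q_a$ is independent of $S^{-a}(t)$, we have $\Exp[Z(t)]\le1/K$. We always have $\Lambda(t)\le t+\xi(t)+Z(t)$. If $t\le\tau$ and $M^*(a)\notin R$, we also have $\Lambda(t)\le r_a$. Therefore
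\begin{equation}\label{eq:first}
\Lambda(t)\le B(t)+\xi(t)+Z(t)+\delta\cdot\one[M^*(a)\in R].
\end{equation}
A second bound is
\begin{equation}\label{eq:second}
\Lambda(t)\le|S(t)\cap T_a|/n+\xi(t)+2Z(t).
\end{equation}
Indeed, if the pick is in $T_a$, then so is every item above it, and \eqref{eq:second} is immediate. Otherwise all of $T_a$ is above the pick, so $t\le\delta\le|S(t)\cap T_a|/n+Z(t)$, and \eqref{eq:second} follows from $\Lambda(t)\le t+\xi(t)+Z(t)$.

A rigid agent has $B(t)=t$ for $t\le\delta$. Using \eqref{eq:first} when $G(t)=0$ and \eqref{eq:second} when $G(t)>0$, we obtain
\[
\Lambda(t)\le B(t)-G(t)+\xi(t)+2Z(t)+\delta\cdot\one[M^*(a)\in R].
\]
The last three terms have total expectation at most $2\delta^{3/2}+\delta^2+o(1)\le3\delta^{3/2}+o(1)$.

It remains to integrate over $t$. We have $\int_0^1B(t)\,dt=1/2-(\tau-r_a)_+^2/2$, so
\[
1-\int_0^1B(t)\,dt-\beta(1-r_a)=\frac12-\beta+g(\tau,r_a).
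\]
The expectation of the right side is $\Exp[\Delta]+o(1)$, because \eqref{eq:beta} gives
\[
\int_0^1g(y,(y-\beta)_+)\,dy=\frac{\beta^3}6+\frac{\beta(1-\beta)}2=\beta-\frac12 .\qedhere
\]
\end{proof}

Since $3\delta^{5/2}=0.3\cdot10^{-4}\delta^2$, the next lemma completes the proof of \eqref{eq:goal}.

\begin{lemma}
$\Exp[\Delta]+\int_0^\delta\Exp[G(t)]\,dt\ \ge\ 1.4\cdot10^{-4}\delta^2-o(1)$.
\end{lemma}
\begin{proof}
Suppose that fewer than half of the agents are flexible. With probability at least $0.1-o(1)$, agent $a$ is not flexible and $\tau\le0.6$. In that event $\Delta\ge(\beta-0.6)r_a\ge0.006\,\delta^{3/2}$, which is enough.

Suppose next that fewer than a fifth of the agents are rigid. With probability at least $0.1-o(1)$, agent $a$ is not rigid and $\tau\ge0.7$. In that event $\Delta=(\tau-\beta-r_a)^2/2\ge0.03^2/2$, which is again enough.

We may thus assume that at least $n/2$ agents are flexible and at least $n/5$ are rigid.

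\begin{claim}\label{cl:outside}
For $t\le\delta$, for large $n$, and given any scout, $\Exp|S(t)\setminus R|\ge0.4\,tn$.
\end{claim}
\begin{proof}
For a flexible non-scout $b$, consider three events: (i) $t_b<t$; (ii) $Q_b$ contains no item that $b$ prefers to $M^*(b)$; (iii) $M^*(b)\notin R\cup S^{-b}(t)$. They are independent. If all three occur, then $b$ takes an item outside $R$ before time $t$. The first has probability $t$, and the second has probability at least $1-Kr_b\ge0.9$. The failure probabilities of the third, summed over $b$, are at most $\Exp|R\cup S(t)|\le2\delta n+2$. So $\Exp|S(t)\setminus R|\ge0.9\,t\,(n/2-2\delta n-3)\ge0.4\,tn$.
\end{proof}

Condition on the event that both the scout and $a$ are rigid, which has probability at least $1/25-o(1)$. Let $\varphi_i$ be the fraction of rigid agents $b$ with $i\in T_b$, and call item $i$ {\em popular} if $\varphi_i\ge0.95$. Since $\sum_i\varphi_i=h$, at most $h/0.95$ items are popular. The scout is a uniform rigid agent, so each popular item lies outside $R$ with probability at most $0.05$. Hence the expected number of popular items outside $R$ is at most $h/19$.

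Given the run, $a$ is uniform among the other rigid agents, so $i\in T_a$ has probability at most $\varphi_i+O(1/n)$. Therefore
\[
\Exp|S(t)\cap T_a|\ \le\ \Exp\sum_{i\in S(t)}\varphi_i+O(1)\ \le\ tn-0.05\Big(\Exp|S(t)\setminus R|-\frac h{19}\Big)+O(1).
\]
For $\delta/2\le t\le\delta$, Claim~\ref{cl:outside} bounds this by $(t-0.007\delta)n+O(1)$. Removing the conditioning, we get $\int_0^\delta\Exp[G(t)]\,dt\ge\frac1{25}\cdot\frac\delta2\cdot0.007\delta-o(1)$, as required.
\end{proof}

\subsection{An Upper Bound for All Strongly Truthful Mechanisms}

We now prove Theorem~\ref{thm:limit}. Take the items and types of Section~\ref{sec:hard}, with $2/3$ in place of $\lambda$ and with $q$ divisible by $3$. This time every agent draws his type independently and uniformly. As $m\to\infty$, with probability $1-o(1)$ each type is drawn by $(1+o(1))m$ agents. So, as in \eqref{eq:opt},
\begin{equation}\label{eq:opt2}
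\frac{\Exp[\opt]}n\ \ge\ 1-\int_0^1(z-2/3)_+\,dz-O(1/q)-o(1)=\frac{17}{18}-O(1/q)-o(1).
\end{equation}

Fix a strongly truthful mechanism. We first show that, on average, it behaves like a random menu with two entries. The proof uses the known link between ordinal incentive constraints and submodular functions; see Ashlagi and Shi~\cite{AS}.

\begin{lemma}\label{lem:menu}
There is a random pair of integers $(X,Y)$, with $1\le X\le q$ and $X\le Y\le q+1$, such that the following holds for every $j$. Take a uniformly random agent, conditioned on having type $(j,c)$ for some $c$. The row of his item, together with whether the item is promoted, is distributed as if he received a promoted item in row $Y$ when $X>p_j$ and $Y\le j$, and an unpromoted item in row $X$ otherwise.
\end{lemma}
\begin{proof}
For $U\subseteq I$, let $F(U)$ be the probability that a uniformly random agent receives an item of $U$ when he reports a list with prefix $U$ and the others report their random types. By strong truthfulness, $F(U)$ does not depend on the choice of this list, and no report gives $U$ a larger probability. Hence $F$ is monotone. Given $U$ and $U'$, choose a list with both $U\cap U'$ and $U\cup U'$ as prefixes, and let $P$ be the resulting distribution on items. Then
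\[
F(U\cap U')+F(U\cup U')=P(U)+P(U')\le F(U)+F(U'),
\]
so $F$ is submodular.

For $0\le k,l\le q$, let $U_c(k,l)$ consist of rows $1,\dots,k$ and the cells $C_{1,c},\dots,C_{l,c}$. Put $U_c(k,q+1)=I$. Let $H(k,l)$ be the average of $F(U_c(k,l))$ over $c$. For $1\le k\le q$ and $1\le l\le q+1$, define
\[
\nu(k,l)=H(k-1,l)+H(k,l-1)-H(k,l)-H(k-1,l-1).
\]
The sets $U_c(k-1,l)$ and $U_c(k,l-1)$ have union $U_c(k,l)$, and their intersection contains $U_c(k-1,l-1)$. Thus $\nu\ge0$. If $l<k$, the terms cancel in pairs and $\nu(k,l)=0$. Since $H(q,\cdot)=H(\cdot,q+1)=1$, telescoping gives $\sum_{k'>k,\,l'>l}\nu(k',l')=1-H(k,l)$. As $H(0,0)=0$, this shows that $\nu$ is a probability distribution, and that a sample $(X,Y)$ from it satisfies
\[
H(k,l)=\Pr[X\le k\text{ or }Y\le l].
\]

Write $p=p_j$. The list of type $(j,c)$ has the following prefixes: $U_c(i,0)$ for $0\le i\le p$, then $U_c(p,i)$ for $p\le i\le j$, and then $U_c(i,j)$ for $p\le i\le q$. Take consecutive differences and average over $c$. A row $i\le p$ is received with probability $\Pr[X=i]$. The promoted cell in row $i$, where $p<i\le j$, is received with probability $\Pr[X>p,\,Y=i]$. The unpromoted part of a row $i>p$ is received with probability $\Pr[X=i,\,Y>j]$. This is the stated distribution.
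\end{proof}

We bound the welfare by putting prices on the rows. Let
\[
\gamma=0.42,\qquad\mu(z)=\frac16+\frac z3-\frac{\max\{z,\gamma\}^2}2 .
\]
The function $\mu$ is concave with $\mu(0)>0=\mu(1)$, so it is non-negative on $[0,1]$. Its integral is $1/6-\gamma^3/3$. Give each item in row $i$ the price $1-i/q+\mu(i/q)$. In every matching, the average price of an agent's item is $2/3-\gamma^3/3+O(1/q)$.

It remains to bound the average of utility minus price. For $0\le x\le y\le1$, let $J$ be the possibly empty interval $[y,\min\{1,x+2/3\}]$, let $L$ be its length, and put
\[
\Phi(x,y)=\int_J\big(y-(z-2/3)_+\big)\,dz-L\mu(y)-(1-L)\mu(x).
\]
Fix $(X,Y)$ in Lemma~\ref{lem:menu}. The promoted outcome occurs for the $j\le q$ with $Y\le j<X+2q/3$. For these $j$, property (b) bounds utility minus price by $Y/q-p_j/q-\mu(Y/q)$. For the other $j$, property (c) bounds it by $1/q-\mu(X/q)$. The average over $j$ is therefore at most $\Phi(X/q,\min\{Y/q,1\})+O(1/q)$. The following elementary inequality is checked in Appendix~\ref{app}.

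\begin{lemma}\label{lem:price}
$\Phi(x,y)\le0$ for all $0\le x\le y\le1$.
\end{lemma}

It follows that $\Exp[\alg]/n\le2/3-\gamma^3/3+O(1/q)$. A mechanism with linear welfare factor $\alpha$ has $\Exp[\alg]\ge\alpha\,\Exp[\opt]$. Using \eqref{eq:opt2}, and letting first $m$ and then $q$ tend to infinity, we get
\[
\alpha\ \le\ \frac{18}{17}\Big(\frac23-\frac{0.42^3}3\Big)<0.6798 .
\]
This proves Theorem~\ref{thm:limit}.

\section{Conclusions and Open Directions}

RSD and PS have the same linear welfare factor, $\beta=0.66012\ldots$, and the same asymptotic factor for every utility curve. One inequality and one family of instances account for all of these values.

We have not determined the best linear welfare factor of a strongly truthful mechanism. It lies strictly between $\beta$ and $0.68$, and we expect that neither of our bounds is tight. Can such a mechanism reach $2/3$? It would also be interesting to know whether $\beta$ can be beaten by a strongly truthful mechanism that always returns a Pareto optimal matching.

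\appendix
\section{Proof of Lemma~\ref{lem:price}}\label{app}

Let $\mu_0=\mu(0)=1/6-0.0882=0.07846\ldots$. On $[0,\gamma]$ we have $\mu(z)=\mu_0+z/3$, and on $[\gamma,1]$ the function $\mu$ is decreasing. Write $\Gamma$ for the integral in the definition of $\Phi$. If $L=0$, then $\Phi=-\mu(x)\le0$, so assume that $L>0$.

If $1/3<x<\gamma$, replacing $x$ by $1/3$ leaves $J$ unchanged and lowers $\mu(x)$, so it cannot lower $\Phi$. Three cases remain.

\medskip\noindent{\bf Case 1: $x\ge\gamma$.}
Here $J=[y,1]$ and $\Gamma\le\int_y^1(y-z+2/3)\,dz=\mu(y)\le\mu(x)$. Hence $\Phi\le0$.

\medskip\noindent{\bf Case 2: $x\le1/3$ and $y\le\gamma$.}
Here $L=x+2/3-y$ and $\Gamma=yL-x^2/2$. With $v=1/3-(y-x)$, expanding gives
\[
\Phi=\frac2{27}-\mu_0-\frac{(x-v)^2}2-\frac{v^2}6<0 .
\]

\medskip\noindent{\bf Case 3: $x\le1/3$ and $y>\gamma$.}
Put $w=2/3-y<1/4$. Then $L=x+w$, $\Gamma=2L/3-L^2/2-w_+^2/2$ and $\mu(y)=1/6+w/3-w^2/2$. Expanding shows that $-\Phi$ equals
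\[
D(x,w)=\frac{x^2}6-\Big(\frac16+\mu_0\Big)x+\mu_0+\Big(x-\frac12-\mu_0\Big)w+\Big(\frac56-\frac x2\Big)w^2-\frac{w^3}2+\frac{w_+^2}2 .
\]
For $w\le0$ every term involving $w$ is non-negative, so $D(x,w)\ge D(x,0)$. It is therefore enough to show that $D\ge0$ for $0\le w\le1/4$. With $d=1/3-x\ge0$, in this range
\[
D=\Big[\frac{2\mu_0}3-\frac1{27}-\Big(\frac16+\mu_0\Big)w+\frac76w^2-\frac{w^3}2\Big]-d\Big[w-\frac{w^2}2-\frac1{18}-\mu_0\Big]+\frac{d^2}6 .
\]
Let $v=w-0.12$. Since $w^3/2\le w^2/8$, the first bracket is at least
\[
0.015-0.246w+\frac{25}{24}w^2=v^2+\Big(0.0006-0.006w+\frac{w^2}{24}\Big)\ge v^2 ,
\]
because the quadratic in parentheses has negative discriminant. Since $w-w^2/2\le0.8w+0.02$ and $1/18+\mu_0>0.134$, the second bracket is at most $0.8w-0.114\le0.8v$. Hence
\[
D\ \ge\ v^2-0.8\,dv+\frac{d^2}6\ \ge\ (v-0.4d)^2\ \ge\ 0 ,
\]
which completes the proof. \qed

\end{document}
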